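# Exact colour coherence for quenched jets with any number of partons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jet quenching generators model colour coherence by deciding whether the medium resolves a group of partons. JEWEL 2.6 takes this decision in every re-scattering, but its coherent states contain at most two partons and cannot emit induced radiation. I remove both restrictions, and the resolution criterion itself, within the standard soft-gluon formalism. For any tree of hard partons, the gluon spectrum is shown to be the average of a non-negative, elementary weight over a Poisson process of momentum kicks. The formula contains all interference terms and holds to all orders in opacity at finite $N_c$. It yields an exact unit-weight generator whose cost is polynomial in the multiplicity and the opacity. For elastic re-scattering I give a rule that is exact at large $N_c$. Finally, the induced energy spectrum of a promptly formed jet factorises into a colour form factor and a resolution function of the medium. That function is the transverse momentum spectrum of a single emitter in the medium obtained by the inversion $t\to1/t$.

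## 1 Introduction

A soft gluon that cannot distinguish several colour charges couples to their sum. In vacuum this is the origin of angular ordering [1]. A medium rotates the charges differently once they have separated, and so weakens their interference. For a two-parton antenna this was worked out in [2–5]. The most complete evaluation of the antenna spectrum is that of Andrés et al. [6], who solve integro-differential equations to all orders in opacity with realistic scattering rates. Corrections from the formation of the antenna are studied in [7], and the interplay with vacuum evolution in [8].

Event generators replace these calculations by criteria. The Hybrid Model treats partons as one object until they are a resolution length apart [9], and JetMed uses a critical angle [10]. In Zapp's implementation in JEWEL [11], a scattering with momentum transfer $q$ resolves a dipole of size $r$ if $|q||r|>1$, and angular ordering is then lifted. That work names two main limitations: coherent states consist of two partons only, and they scatter only elastically. The second leads to an underestimate of the energy loss of small dipoles.

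For a single emitter, the all-order spectrum can be computed by averaging a squared classical amplitude over random momentum histories. The idea goes back to Landau and Pomeranchuk [12] and was used in QCD by Feal and Vazquez [13]. Rodríguez Calvo [14] recently gave a Poisson-gas Monte Carlo treatment of the BDMPS-Z spectrum. With several emitters the charges do not commute and are rotated at different positions. To my knowledge no non-negative representation has been given for that case.

Here I derive one. Compared with [11], it allows coherent states of any size, lets them radiate, and reproduces the QCD spectrum without a resolution parameter. Compared with [6], it covers arbitrary branching trees, requires no differential equations, and generates unweighted emissions. The results are analytical, and no simulations or comparisons with data are reported.

Section 2 derives the formula. Section 3 turns it into an algorithm and treats elastic re-scattering. Section 4 shows what resolution criteria miss and derives the factorisation. Section 5 concludes.

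## 2 Soft radiation with and without medium modifications

### 2.1 Set-up

I use the approximations of the antenna calculations [3–6], and "exact" always means exact within them:

- The hard partons follow prescribed paths at small angles.
- The emitted gluon is soft, and its emission is treated at order $\alpha_s$.
- The medium is a Gaussian field that is local in light-cone time $t$.

The gluon has energy $\omega$ and transverse momentum $k$. Positions, velocities and momenta are two-dimensional transverse vectors.

With the coupling absorbed, the medium field has the correlator

$$
\langle \mathcal A^a(t,x)\mathcal A^b(t',y)\rangle=\frac{\delta^{ab}}{C_A}\,\delta(t-t')\int d^2q\,\gamma(t,q)\,e^{iq\cdot(x-y)} . \tag{2.1}
$$

Here $\gamma\ge0$ is the differential scattering rate of a gluon. It is even in $q$, vanishes outside $0<t<L$, and has finite opacity $\chi=\int dt\,d^2q\,\gamma$. (The hard thermal loop rate therefore needs a cut-off at small $q$.) The medium may expand and may be anisotropic. I write

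$$
\sigma(t,r)=\int d^2q\,\gamma(t,q)\,(1-\cos q\cdot r). \tag{2.2}
$$

The jet is a tree of quarks and gluons with $n_e$ straight edges and $n$ final partons. Splittings and deflections may occur at any time. Tracing the final parton $i$ back through its ancestors defines a path $x_i(t)$ with $x_i(0)=0$ and final velocity $v_i$.

Let $T_i$ be the colour charge of parton $i$, and let

$$
C_{ij}=\langle T_i\cdot T_j\rangle
$$

be evaluated in the colour state that the tree has in vacuum. This matrix is real and symmetric. It is also positive semi-definite, because it is a Gram matrix.

The splitting vertices are colour invariant. The Wilson line of an edge can therefore be replaced by the product of the Wilson lines of its descendants along the same path, and its charge by the sum of theirs. Emission from path $i$ at time $t$ then produces

$$
V_i(\infty,t)\,T_i^b\,V_i(t,0)=V_i(\infty,0)\,U_i^{bc}(t,0)\,T_i^c ,
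$$

where $V_i$ is the Wilson line of the parton and $U_i$ is the adjoint line along $x_i$. The unitary factor $\bigotimes_i V_i(\infty,0)$ is common to all terms and cancels in the sum over final colours. The standard amplitude [3–5] becomes

$$
\mathcal M^a=\sum_i\frac1{2i\omega}\int_0^\infty\! dt\;e^{\frac{i\omega}2\int_0^t\dot x_i^2}\,
\Big[(i\nabla_z-\omega\dot x_i)\,\mathcal G^{ab}(t,z)\Big]_{z=x_i(t)}U_i^{bc}(t,0)\,T_i^c , \tag{2.3}
$$

with the gluon propagator

$$
\mathcal G(t,z)=e^{ik^2t_\infty/2\omega}\int d^2y\,e^{-ik\cdot y}\int_{r(t)=z}^{r(t_\infty)=y}\!\mathcal Dr\;e^{\frac{i\omega}2\int\dot r^2}\,U[r] .
$$

Here $t_\infty$ is any time later than $t$ and $L$. The $t$ integral is switched off adiabatically at infinity. The spectrum, including vacuum radiation, is

$$
\omega\frac{dN}{d\omega\,d^2k}=\frac{\alpha_s}{\pi^2}\,\langle\mathcal M^{a\dagger}\cdot\mathcal M^a\rangle . \tag{2.4}
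$$

### 2.2 A non-negative formula for any number of partons

A *history* $H=\{(t_m,q_m)\}_{m=1}^M$ is a sample of the Poisson process with intensity $\gamma(t,q)\,dt\,d^2q$, listed in order of time. For a given history define

$$
p(t)=k-\sum_{t_m>t}q_m,\qquad \kappa_i(t)=p(t)-\omega\dot x_i(t),\qquad \Phi_i(t)=\int_0^t\frac{\kappa_i^2}{2\omega}\,dt' ,
$$

$$
A_i=\frac1{2i\omega}\int_0^\infty dt\;\kappa_i(t)\,e^{i\Phi_i(t)} . \tag{2.5}
$$

The integral is elementary. The kicks cut the edges of the tree into at most $n_e+nM$ segments. On a segment $s$ of duration $\Delta_s$ the vector $\kappa_s$ is constant. Let $\Phi_s$ be the phase at the start of the segment and $h(\kappa)=\kappa/\kappa^2$. Then

$$
A_i=\sum_{s\ \text{on path}\ i}a_s,\qquad a_s=h(\kappa_s)\,e^{i\Phi_s}\Big(1-e^{i\kappa_s^2\Delta_s/2\omega}\Big). \tag{2.6}
$$

For the last, infinite segment of a path the bracket is replaced by 1. Since $\sin^2x\le\min(1,x)$ for $x\ge0$, finite segments obey

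$$
|a_s|^2\le\min\big(4/\kappa_s^2,\ \Delta_s/\omega\big). \tag{2.7}
$$

The only singularities are thus the collinear poles at $k=\omega v_i$.

**Result 1.** *For every tree, every $N_c$ and every opacity, and for $k\ne\omega v_i$,*

$$
\boxed{\ \omega\frac{dN}{d\omega\,d^2k}=\frac{\alpha_s}{\pi^2}\,\langle W_H\rangle_H,\qquad W_H=\sum_{i,j}C_{ij}\,A_i\cdot A_j^*\ \ge\ 0 .\ } \tag{2.8}
$$

*Proof.* Consider emission from path $i$ in the amplitude and from path $j$ in its conjugate. Fix both emission times and both gluon paths, and postpone the derivatives $\nabla_z$, which do not act on colour.

The product $U[r]\,U_i(t,0)$ is a single adjoint Wilson line $U[X]$. Its path $X$ follows $x_i$ until the emission and the gluon afterwards. The conjugate amplitude contains a line $U[Y]$ of the same kind. Both lines extend through the whole medium, and the colour factor is

$$
\big(U[Y]^TU[X]\big)^{c'c}\,\langle T_j^{c'}T_i^c\rangle .
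$$

The latest time slices of the two lines are adjacent in this product. By (2.1), their average is the unit matrix times $1-\sigma(t,X-Y)\,dt$. Removing the slices one after another gives

$$
\big\langle U[Y]^TU[X]\big\rangle=\mathbb 1\;e^{-\int dt\,\sigma(t,X-Y)} .
$$

The colour factor is therefore $C_{ij}$ times this exponential. By (2.2) and the evenness of $\gamma$,

$$
e^{-\int dt\,\sigma(t,X-Y)}=e^{-\chi}\sum_{M=0}^\infty\frac1{M!}\prod_{m=1}^M\int dt_m\,d^2q_m\,\gamma(t_m,q_m)\;e^{iq_m\cdot X(t_m)}\,e^{-iq_m\cdot Y(t_m)} . \tag{2.9}
$$

The right-hand side is the Poisson average of a functional of $X$ times the complex conjugate of the same functional of $Y$. The measure does not depend on $i$, $j$ or the emission times. Hence each Wilson line in (2.3) may be replaced by the phase $\prod_m e^{iq_m\cdot X(t_m)}$, with one history shared by all emitters.

After this replacement the gluon moves freely between kicks, so

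$$
\mathcal G(t,z)\to\exp\Big[\frac{ik^2t_\infty}{2\omega}-i\int_t^{t_\infty}\frac{p^2}{2\omega}-ip(t)\cdot z\Big],\qquad U_i(t,0)\to\exp\Big[i\sum_{t_m<t}q_m\cdot x_i(t_m)\Big].
$$

The vertex $i\nabla_z-\omega\dot x_i$ becomes $\kappa_i(t)$. Because $p$ jumps by $q_m$ at $t_m$ and $x_i(0)=0$,

$$
p(t)\cdot x_i(t)-\sum_{t_m<t}q_m\cdot x_i(t_m)=\int_0^t p\cdot\dot x_i .
$$

The total phase in (2.3) is thus

$$
\int_0^t\Big(\frac{p^2}{2\omega}-p\cdot\dot x_i+\frac{\omega\dot x_i^2}2\Big)+\int_0^{t_\infty}\frac{k^2-p^2}{2\omega}.
$$

The first term is $\Phi_i(t)$. The second depends neither on $i$ nor on $t$, and cancels against the conjugate amplitude. This gives (2.8).

By (2.7), $W_H=O(M^2)$ uniformly in the kicks, so the sum over $M$ converges absolutely for every $\chi$. Finally, $W_H\ge0$ because $C_{ij}$ is positive semi-definite. ∎

Equation (2.5) is the vacuum amplitude of the same tree after all its velocities have been shifted by the common amount $\sum_{t_m>t}q_m/\omega$. A jet in a medium thus radiates like a jet in vacuum that is shaken as a whole. No kick is classified as resolved or unresolved, and the colour state is never updated.

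When the velocities of a group of partons approach each other at all times, so do their amplitudes $A_i$. The group then enters (2.8) through its total charge. This holds for any number of partons, and for induced as well as vacuum radiation.

### 2.3 Comparison to known results

The empty history gives the vacuum spectrum $W_\varnothing$, with its angular ordering.

For straight paths $x_i=v_it$ and one kick $(t,q)$, set

$$
\nu_i=h(k-\omega v_i-q),\qquad \ell_i=\nu_i-h(k-\omega v_i),\qquad \Omega_i=\frac{(k-\omega v_i-q)^2}{2\omega}.
$$

Then $A_i=\nu_i-\ell_ie^{i\Omega_it}$. At first order in opacity, the coefficient of $C_{ij}$ in $\langle W_H\rangle_H-W_\varnothing$ is

$$
\int dt\,d^2q\,\gamma\,\Big[\nu_j\!\cdot\!\ell_i\,(1-\cos\Omega_it)+\nu_i\!\cdot\!\ell_j\,(1-\cos\Omega_jt)-\ell_i\!\cdot\!\ell_j\,\big(1-\cos(\Omega_i-\Omega_j)t\big)\Big].
$$

For $i=j$ this is the spectrum of [15]. For $i\neq j$ it is the interference term of an antenna in a dilute medium [2].

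Next consider emission long after the medium, that is, $\omega\to0$ at fixed direction $v=k/\omega$. By (2.7) the finite segments are $O(\omega^{-1/2})$, while the last ones are $O(\omega^{-1})$. With $r_{ij}=x_i-x_j$, the relative phase of two last segments tends to $\sum_mq_m\cdot r_{ij}(t_m)$. Dominated convergence and (2.9) give

$$
\omega^2\langle W_H\rangle_H\to\sum_{i,j}C_{ij}\,S_{ij}\;h(v-v_i)\cdot h(v-v_j),\qquad S_{ij}=e^{-\int dt\,\sigma(t,r_{ij}(t))} . \tag{2.10}
$$

Here $1-S_{ij}$ is the usual decoherence parameter [3–6], which governs the loss of angular ordering.

## 3 Implementing colour coherence for any number of partons

### 3.1 Radiation

The matrix $C_{ij}$ is a vacuum quantity that is supplied once per tree. One evaluation of $W_H$ then takes $O(n_e+nM+n^2)$ operations. Equation (2.8) is therefore already a generator with non-negative weights. To obtain unit weights one needs an overestimate that can be sampled.

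Let the emission region $\mathcal R$ be

$$
\omega_1<\omega<\omega_2,\qquad |k|<K,\qquad |k-\omega v_i|>k_0\ \text{ for all } i,
$$

with $k_0<K$. Let $t_*$ be the later of $L$ and the last vertex of the tree, and set $k_*^2=\min(k_0^2,\,4\omega_1/t_*)$. For each segment define

$$
f_s(k)=\frac{\Theta(K-|\kappa_s|)}{\max(\kappa_s^2,k_*^2)}+\frac{\Theta(K-|k|)}{K^2}.
$$

At fixed $\omega$ and $H$, the vector $\kappa_s$ equals $k$ minus a constant. Hence $f_s$ is a mixture of uniform and logarithmic distributions, and its integral does not depend on the history:

$$
\int d^2k\,f_s=\pi\Lambda,\qquad \Lambda=2+\ln\frac{K^2}{k_*^2}.
$$

On $\mathcal R$ every segment satisfies $|a_s|^2\le4f_s$. For finite segments this follows from (2.7), and for the last ones from $|\kappa_s|>k_0$.

The weight $W_H$ is the squared norm of $\sum_sT_sa_s$ acting on the colour state. Here $T_s$ is the charge of the edge containing $s$, so $\langle T_s^2\rangle\le C_A$. The triangle and Cauchy–Schwarz inequalities give

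$$
W_H\le C_A\Big(\sum_s|a_s|\Big)^2\le\widehat W_H\equiv4C_A\,(n_e+nM)^2\,\bar f(k), \tag{3.1}
$$

where $\bar f$ is the arithmetic mean of the $f_s$. Define

$$
N_2=\big\langle(n_e+nM)^2\big\rangle_H=(n_e+n\chi)^2+n^2\chi,\qquad N_{\rm tr}=\frac{4\alpha_sC_A}{\pi}\,\Lambda\,N_2\,\ln\frac{\omega_2}{\omega_1}. \tag{3.2}
$$

The algorithm draws a Poisson number of independent trials with mean $N_{\rm tr}$. Each trial proceeds as follows.

1. Draw $\ln\omega$ uniformly between $\ln\omega_1$ and $\ln\omega_2$.
2. Draw $M$ with probability $(n_e+nM)^2e^{-\chi}\chi^M/(M!\,N_2)$, and then $M$ independent kicks from $\gamma/\chi$.
3. Pick a segment uniformly and draw $k$ from $f_s/(\pi\Lambda)$.
4. Discard the trial if it lies outside $\mathcal R$. Otherwise accept the gluon with probability $W_H/\widehat W_H$.

**Result 2.** *The accepted gluons form a Poisson process whose intensity on $\mathcal R$ is exactly the spectrum (2.4). For $n_e=O(n)$ the mean cost, apart from sorting the kick times, is $O\big(\alpha_sC_A\Lambda\ln(\omega_2/\omega_1)\,n^3(1+\chi)^2(n+\chi)\big)$.*

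*Proof.* Multiply $N_{\rm tr}$ by the densities in steps 1–3. The trials then form a Poisson process in $(\omega,H,k)$ with intensity

$$
\frac{\alpha_s}{\pi^2}\,\widehat W_H\,\frac{d\omega}{\omega}\,P(dH)\,d^2k ,
$$

where $P$ is the law of the histories. By (2.8) and (3.1) the acceptance probability lies in $[0,1]$. Step 4 is an independent thinning, which replaces $\widehat W_H$ by $W_H$ on $\mathcal R$. Discarding the label $H$ leaves a Poisson process with intensity (2.8).

For the cost, write

$$
(n_e+nM)^2=n_e^2+(2n_en+n^2)M+n^2M(M-1).
$$

The law in step 2 is therefore a mixture of Poisson laws shifted by 0, 1 and 2, and its mean is at most $\chi+2$. A trial costs $O(n(n+\chi))$ on average. Multiplying by $N_{\rm tr}$ gives the claim. ∎

The overestimate (3.1) is generous and has not been optimised. Ordering the accepted gluons in any variable produces the corresponding Sudakov factor. What is exact is the one-gluon spectrum. The independence of different gluons is the usual Poisson approximation.

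### 3.2 Elastic re-scattering

The kicks in (2.8) are auxiliary variables and should not be identified with recoils. A generator also needs the momentum that the medium transfers to the hard partons, and the colour connections they are left with. At large $N_c$ both follow from a simple rule.

In this limit the colour state is a set of lines. An *internal* line joins the colour of a parton $i$ to the anticolour of a parton $j$. An *open end* is a colour or anticolour whose partner lies outside the jet. Let the lines evolve independently as follows.

- An open end absorbs momentum $q$ at rate $\gamma(t,q)/2$.
- An internal line receives trial scatterings at rate $2\gamma(t,q)$. A trial is accepted with probability

$$
P_{\rm res}=\sin^2\frac{q\cdot r_{ij}(t)}2 . \tag{3.3}
$$

- An accepted trial transfers $q$ and cuts the line into two open ends. A rejected trial does nothing.

**Result 3.** *For $N_c\to\infty$ at fixed $\gamma$ and any number of partons, this process gives the exact joint distribution of the total transverse momentum transfer $P$ and the final colour connections.*

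The proof uses the known large-$N_c$ quadrupole [16], which I rederive in the form needed. Colour flow in a medium was studied in [17], and the broadening of a single dipole in [18]. What is added here is the sampling rule.

*Proof.* Displace all paths in the conjugate amplitude by a vector $b$, which is conjugate to $P$. Insert an arbitrary colour rotation $g_i$ on each parton after the medium. The dependence on $b$ and the $g_i$ determines the joint distribution in question.

The resulting expectation value contains one normalised trace per line, and it factorises at large $N_c$. With fundamental Wilson lines running from $t$ to $L$, let

$$
B_i(t)=V^\dagger[x_i+b]\,g_i\,V[x_i].
$$

An open colour end contributes $\beta_i(0)$, where

$$
\beta_i(t)=\frac{\langle{\rm tr}B_i(t)\rangle}{N_c}=\frac{{\rm tr}\,g_i}{N_c}\;e^{-\frac12\int_t^Ldt'\,\sigma(t',b)} .
$$

An anticolour end contributes the complex conjugate. The exponential is the characteristic function of kicks at rate $\gamma/2$.

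An internal line contributes $z(0)$, where $z(t)=\langle{\rm tr}\,B_iB_j^\dagger\rangle/N_c$. Add an earlier time slice to its four Wilson lines, and write $G(r)=\int d^2q\,\gamma\,e^{iq\cdot r}$. There are two kinds of contraction.

Contractions within the amplitude, or within its conjugate, give $-\sigma(t,r_{ij})\,z$ in total. The four contractions between amplitude and conjugate split the trace by the Fierz identity. They give

$$
\Big[G(b)-\tfrac12G(r_{ij}+b)-\tfrac12G(r_{ij}-b)\Big]\beta_i\beta_j^* .
$$

Adding the two,

$$
-\dot z=-\sigma(t,r_{ij})\,z+\beta_i\beta_j^*\int d^2q\,\gamma\,(1-\cos q\cdot r_{ij})\,e^{-iq\cdot b}.
$$

With $S(t)=\exp[-\int_0^t\sigma(t',r_{ij})\,dt']$, the solution is

$$
z(0)=S(L)\,\frac{{\rm tr}\,g_ig_j^\dagger}{N_c}+\int_0^L\!dt\,S(t)\int d^2q\;2\gamma\,\sin^2\frac{q\cdot r_{ij}}2\;e^{-iq\cdot b}\,\beta_i(t)\beta_j^*(t).
$$

The first term describes a line that is never cut. The second describes a line that survives until $t$, is cut by a transfer $q$ at the stated rate, and continues as two open ends. This is the generating function of the process. ∎

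A subjet whose internal lines are all intact has only the ends of its parent. It therefore scatters as a coherent state, however many partons it contains. The surviving lines are the correct leading-colour initial condition for any number of emissions formed after the medium.

## 4 Effects of colour coherence on the radiation spectrum

### 4.1 What resolution criteria miss

Take the Yukawa rate $\gamma=\Gamma\mu^2/[\pi(q^2+\mu^2)^2]$. Equation (3.3) gives the decoherence rate

$$
\sigma(r)=\Gamma\big[1-\mu rK_1(\mu r)\big]\simeq\frac{\Gamma\mu^2r^2}4\Big(\ln\frac4{\mu^2r^2}+1-2\gamma_E\Big),\qquad\mu r\ll1 .
$$

A step criterion $|q|\,r>c$ gives $\Gamma\mu^2r^2/(c^2+\mu^2r^2)$ instead. The ratio of the two rates diverges logarithmically as $r\to0$, so no constant threshold or normalisation can match them. The logarithm is built up by the scatterings with $\mu\ll|q|\ll1/r$, all of which the step criterion rejects.

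There is also a general obstruction. Suppose the partons are grouped at random into coherent clusters, independently of their colour state. Let $P_{ij}$ be the probability that $i$ and $j$ share a cluster, so that $P_{ij}$ takes the place of $S_{ij}$ in (2.10). Sharing a cluster is transitive, and hence

$$
1-P_{13}\le(1-P_{12})+(1-P_{23}).
$$

Now take three straight paths with velocities $-\theta$, $0$ and $\theta$. For the Yukawa rate, $(1-S_{13})/(1-S_{12})\to4$ as $\theta\to0$, while the inequality allows at most 2. No such cluster rule reproduces all three $S_{ij}$.

Result 3 avoids this obstruction because only colour-connected pairs interfere at large $N_c$. Result 1 avoids it at every $N_c$ by using phases in place of clusters.

### 4.2 The resolution function of the medium

Consider a promptly formed jet, $x_i=v_it$, with distinct $v_i$. Let $A(k;H)$ be the amplitude (2.5) of one parton with zero velocity. Then $A_i=A(k-\omega v_i;H)$. The medium-induced energy spectrum is

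$$
\omega\frac{dI}{d\omega}=\frac{\alpha_s}{\pi^2}\int d^2k\,\big[\langle W_H\rangle_H-W_\varnothing\big].
$$

Define the *inverted history* $\tilde H$ by mapping each kick as

$$
(t,q)\ \longmapsto\ (1/t,\ tq). \tag{4.1}
$$

The inverted histories are those of a medium with the same opacity and with

$$
\tilde\sigma(\tau,\theta)=\tau^{-2}\,\sigma(1/\tau,\theta/\tau).
$$

In this medium transverse positions are angles, and the momentum $u$ is conjugate to an angle. Its induced single-emitter spectrum per unit Casimir is

$$
\rho(\omega,u)=\frac{\alpha_s}{\pi^2}\Big[\big\langle|A(u;\tilde H)|^2\big\rangle_H-\frac1{u^2}\Big].
$$

I assume that $\int dt\,d^2q\,\gamma\,[\ln(1+|q|)+|\ln t|]$ is finite in some fixed units. This holds for screened Coulomb rates of bounded density.

**Result 4.** *The function $\rho$ is integrable in $u$. For any number of partons, any $N_c$ and any opacity,*

$$
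\boxed{\ \omega\frac{dI}{d\omega}=\int d^2u\;F(u)\,\rho(\omega,u),\qquad F(u)=\sum_{i,j}C_{ij}\cos\big[u\cdot(v_i-v_j)\big]\ge0 .\ } \tag{4.2}
$$

The proof uses the inversion symmetry of the free Schrödinger equation [19].

*Proof.* Fix $H$. Insert into (2.5) a smooth factor $\eta(t)=\eta(1/t)$ with compact support in $(0,\infty)$, and call the result $A^\eta$. Appendix A shows that $A^\eta$ is square integrable. Use $p_0=p(0)$ in place of $k$ as the integration variable, and define

$$
Q(t)=\sum_{t_m<t}q_m,\qquad \tilde Q(t)=\sum_{t_m<t}t_mq_m,\qquad R(t)=\int_0^tQ=tQ-\tilde Q .
$$

Then $p=p_0+Q$ and $2\omega\Phi=tp_0^2+2p_0\cdot R+\int_0^tQ^2$.

The unitary Fourier transform in $p_0$ is a Fresnel integral. Its stationary point is $p_0=-(u+R)/t$, where $p=(\tilde Q-u)/t$. Therefore

$$
\hat A^\eta(u)\equiv\int\frac{d^2p_0}{2\pi i\omega}\,e^{iu\cdot p_0/\omega}A^\eta=\frac1{2i\omega}\int_0^\infty\frac{dt}{t^2}\,\eta(t)\,(\tilde Q-u)\,e^{i\Psi(t)},
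$$

$$
2\omega\Psi=\int_0^tQ^2-\frac{(u+R)^2}t .
$$

The phase $\Psi$ is continuous, and differentiation gives

$$
2\omega\dot\Psi=\Big(Q-\frac{u+R}t\Big)^2=\frac{(u-\tilde Q)^2}{t^2}.
$$

Now set $\tau=1/t$. The vector

$$
\tilde p(\tau)=u-\tilde Q(1/\tau)=u-\sum_{1/t_m>\tau}t_mq_m
$$

is the momentum of a gluon that has history $\tilde H$ and final momentum $u$. Moreover, $\Psi=\Psi(\infty)-\int_0^\tau\tilde p^2/2\omega$. Comparison with (2.5) shows that

$$
\hat A^\eta(u)=e^{i\Psi(\infty)}\,A^\eta(u;\tilde H)^* . \tag{4.3}
$$

Shifting the argument by $\omega v_i$ multiplies the transform by $e^{iu\cdot v_i}$. Plancherel's theorem therefore gives

$$
\int d^2k\;W_H^\eta=\int d^2u\;F(u)\,|A^\eta(u;\tilde H)|^2 .
$$

Subtract the same identity for the empty history, let $\eta\to1$, and average over $H$. Appendix A justifies the last two steps and shows that $\rho$ is integrable. This gives (4.2). Finally, $F\ge0$ because $C_{ij}$ is positive semi-definite. ∎

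All information on the jet is in $F$, and all information on the medium is in $\rho$. One single-emitter calculation therefore gives the induced energy spectrum of every prompt jet, whatever its multiplicity, geometry and colour state. Three consequences follow.

**Inversion symmetry.** For $n=1$ the form factor is constant. Hence $I_1(\omega)\equiv\int d^2u\,\rho$ is the single-parton spectrum $\omega\,dI/d\omega$ per unit Casimir, and it is the same in the original and the inverted medium. As a check, the first order in opacity depends on a kick only through $q^2t/\omega$, which (4.1) preserves.

**Coherent and incoherent limits.** Rescale all angles by $v_i\to\lambda v_i$. Dominated convergence gives the limit $\lambda\to0$, and the Riemann–Lebesgue lemma gives the limit $\lambda\to\infty$:

$$
\omega\frac{dI}{d\omega}\ \xrightarrow{\ \lambda\to0\ }\ \Big\langle\Big(\sum_iT_i\Big)^2\Big\rangle\,I_1,\qquad\quad
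\omega\frac{dI}{d\omega}\ \xrightarrow{\ \lambda\to\infty\ }\ \sum_iC_{ii}\,I_1 .
$$

These are the limits expected from the antenna calculations, here for any $n$ and any opacity. In particular, a very narrow octet dipole radiates the full induced spectrum of a gluon. This is the contribution that is lost when coherent scatterings are elastic.

**Decoherence as broadening.** By (2.9),

$$
S_{ij}=\big\langle e^{i\tilde Q(\infty)\cdot(v_i-v_j)}\big\rangle_H .
$$

The survival probability of the interference is thus the characteristic function of momentum broadening in the inverted medium. In the harmonic approximation for a brick, $\langle\tilde Q^2\rangle=\hat qL^3/3$, which reproduces the critical angle $\theta_c\sim(\hat qL^3)^{-1/2}$. Caucal and Mehtar-Tani [8] related $\theta_c$ to a saturation scale through the large-$N_c$ evolution equations. Equation (4.3) gives a correspondence of this kind for the full in-medium emission amplitude.

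## 5 Conclusions

Colour coherence in soft gluon emission can be simulated without deciding which partons the medium resolves. One history of kicks, shared by all partons, gives the spectrum of an arbitrary tree as the average of a non-negative weight. This includes angular ordering and its loss, the LPM effect, and induced radiation from coherent groups of any size, at finite $N_c$ and to all orders in opacity. The spectrum can be sampled with unit weights at polynomial cost. Within the soft-gluon formalism this removes both main limitations of the JEWEL implementation [11].

For elastic re-scattering at large $N_c$, the step criterion is replaced by the probability $\sin^2(q\cdot r/2)$ on each colour line. For the energy spectrum of prompt jets, the resolution length is replaced by the calculable function $\rho$.

These results are not a complete event generator. The hard tree is an input, so its own formation in the medium [7] is not described. Corrections of order $\omega/E$ for a parent of energy $E$, and correlations between several in-medium emissions, are absent. Result 3 fixes the total transverse momentum transfer, but not its sharing among the partons, the collisional energy loss, or its correlation with the radiated gluon. The effect on measured jet observables remains to be determined by an implementation.

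## A Convergence of the integrated spectrum

Units are fixed throughout, and $c$ denotes constants.

**Removing the regulator.** Let $w$ be smooth and increasing from $w(x)=0$ for $x\le\frac12$ to $w(x)=1$ for $x\ge1$. Take

$$
\eta(t)=w(t/\delta)\,w\big(1/(\delta t)\big),
$$

with $\delta<1$ so small that all kicks lie in $(\delta,1/\delta)$. For one parton, let $\kappa^{(m)}$ be the value of $\kappa_i$ after the $m$-th kick. Integration by parts gives

$$
A_i^\eta=h(\kappa^{(0)})\,w_1\!\Big(\frac{\delta\,\kappa^{(0)2}}{2\omega}\Big)+\sum_{m=1}^Me^{i\Phi_i(t_m)}\big[h(\kappa^{(m)})-h(\kappa^{(m-1)})\big]-e^{i\varphi}\,h(\kappa^{(M)})\,w_2\!\Big(\frac{\kappa^{(M)2}}{2\omega\delta}\Big). \tag{A.1}
$$

Here $\varphi=\Phi_i(t_M)-\kappa^{(M)2}t_M/2\omega$, which is zero for the empty history. The functions $w_1$ and $w_2$ are the Fourier transforms of $w'(x)$ and of $-\frac{d}{dx}w(1/x)$. Both are Schwartz functions equal to 1 at the origin. Thus $A_i^\eta\to A_i$ almost everywhere as $\delta\to0$.

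I will use the identity

$$
|h(a)-h(b)|=\frac{|a-b|}{|a|\,|b|}. \tag{A.2}
$$

At fixed $\delta$, equations (A.1) and (A.2) give $A_i^\eta=O(|k|^{-2})$ at large $k$. The defining integral shows that $A_i^\eta$ is locally bounded. It is therefore square integrable.

The following two estimates are uniform in $\delta$.

- *Large $k$.* The gradient of $h(\kappa)\,w_1(\delta\kappa^2/2\omega)$ is $O(|\kappa|^{-2})$, because $w_1(y)$ and $yw_1'(y)$ are bounded. The $w_2$ term decays rapidly. So $A_i^\eta$ is $O(|k|^{-1})$ and differs from its vacuum value by $O(|k|^{-2})$. Hence $W_H^\eta-W_\varnothing^\eta=O(|k|^{-3})$.
- *Bounded $k$.* The finite segments contribute bounded terms. Both with and without kicks, $A_i^\eta$ is a phase times $h(k-\omega v_i)(1-w_2)$ plus a bounded function. The double poles cancel in $W_H^\eta-W_\varnothing^\eta$. Since the $v_i$ are distinct, the difference is at most $c\sum_i|k-\omega v_i|^{-1}$.

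Dominated convergence now allows the limit $\delta\to0$. The same argument applies on the $u$ side, with one emitter and the bounded factor $F$.

**Averaging over histories.** Put $V=1+\omega\max_i|v_i|+\sum_m|q_m|$. In this paragraph the constants do not depend on $H$.

For $|k|>2V$ all $|\kappa^{(m)}|$ exceed $|k|/2$. Equations (A.1) and (A.2) with the regulator removed give

$$
|A_i-h(k-\omega v_i)|\le 8V/k^2 .
$$

Hence $|W_H-W_\varnothing|\le cV/|k|^3$, and this region contributes at most a constant to the integral.

For $|k|<2V$, equation (2.7) bounds each finite segment by $2/\max(|\kappa_s|,k_1)$, where $k_1^2=4\omega/t_M$. After the double poles cancel, $O((1+M)^2)$ products remain. A product of two distinct poles integrates to at most $c\,(1+\ln V)$. Every other product is bounded by a constant times $1/[\,|k-a|\max(|k-b|,k_1)]$ for some $a$ and $b$. By the rearrangement inequality the integral of this function over the disc is largest for $a=b=0$, where it is at most $2\pi[1+\ln(1+2V/k_1)]$.

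Altogether,

$$
\int d^2k\,|W_H-W_\varnothing|\le c\,(1+M)^2\big[1+\ln V+\ln(1+t_M)\big].
$$

For the inverted history the same bound holds with $V\le1+L\sum_m|q_m|$ and with $1/t_1$ in place of $t_M$. In both cases the bracket is at most

$$
c+c\sum_m\big[1+\ln(1+|q_m|)+|\ln t_m|\big].
$$

The Poisson averages of both bounds are finite by the assumption of section 4.2. Fubini's theorem then allows the average and the momentum integral to be exchanged, and shows that $\rho$ is integrable.
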